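\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{Conormal vectors and the cells of a Morse-Smale gradient-like flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Abbondandolo and Majer: a closed manifold carrying a Morse-Smale gradient-like flow of class $C^1$ has a $CW$-structure whose open cells are the unstable manifolds. A compactness argument in the cotangent bundle shows that a small unstable sphere, transported by the flow, has exponentially decaying normal velocity. After a reparametrization, the transported spheres therefore converge uniformly, and their limit is the attaching map. The only result from hyperbolic dynamics that we need is the stable manifold theorem.
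\end{abstract}

\section*{Introduction}

\paragraph{The setting.} We consider a flow $\phi:\R\times M\to M$ of class $C^1$ on a closed smooth manifold, and we make three assumptions. First, $\phi$ is {\em gradient-like}: some continuous function $f:M\to\R$ is strictly decreasing along all non-constant orbits. Second, $\phi$ is {\em Morse}: at each stationary point $x$, the generator $L_x$ of the linear flow $d\phi^t(x)$ has no eigenvalue on the imaginary axis. We write $T_xM=E^u_x\oplus E^s_x$ for the spectral splitting given by the right and left half-planes, and we call $\ind(x):=\dim E^u_x$ the {\em index} of $x$. The points whose orbit tends to $x$ in the past form the {\em unstable manifold} $W^u(x)$, and those whose orbit tends to $x$ in the future form the {\em stable manifold} $W^s(x)$. Both are embedded submanifolds of class $C^1$. Third, $\phi$ is {\em Smale}: each unstable manifold is transverse to each stable manifold.

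Lengths and distances refer to an arbitrary smooth Riemannian metric on $M$, and $B^k$ is the open unit ball in $\R^k$.

\paragraph{The main result.} Our purpose is to give a new proof of the following result, which is the main theorem of \cite{am20}.

\begin{mainthm}
\label{main}
Assume that the $C^1$ flow $\phi$ on the closed manifold $M$ is gradient-like, Morse and Smale, and let $x$ be a stationary point of index $k$. Then some homeomorphism from $B^k$ onto $W^u(x)$ extends to a continuous map
\[
\varphi:\overline{B^k}\to\overline{W^u(x)}.
\]
These maps are the characteristic maps of a $CW$-decomposition of $M$, whose open cells are the unstable manifolds.
\end{mainthm}

\paragraph{Some history.} The partition into unstable manifolds goes back to Thom \cite{tho49}, and the transversality condition to Smale \cite{sma60,sma61}. Most proofs of Theorem \ref{main} concern gradient flows which near each critical point take the form $(a,b)\mapsto(e^ta,e^{-t}b)$ in suitable coordinates. This case was first settled by Kalmbach \cite{kal75}. Laudenbach \cite{lau92,lau23} treats it through the conical singularities of $\overline{W^u(x)}$, whereas Qin \cite{qin10} and Audin and Damian \cite{ad14} compactify $W^u(x)$ by broken orbits and identify the result with a closed ball. Further proofs in the framework of Morse functions are due to Biran, see the appendices of \cite{az08}, and to King \cite{kin16}.

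Barraud and Cornea \cite{bc07} dispense with the special coordinates by using gluing theory, for functions with a single local minimum. Qin \cite{qin11} reduces arbitrary Morse-Smale gradient flows to the special ones by a deformation argument and the structural stability theorem of Palis and Smale \cite{ps70}.

The general statement is due to Abbondandolo and Majer \cite{am20}, whose introduction contains a fuller historical account. They replace the flow on $W^u(x)$ by another one, for which the end point of an orbit depends continuously on the orbit. For smooth $\phi$, they build the new flow from a compatible system of invariant stable foliations, obtained by induction on the index. The $C^1$ case is then deduced from structural stability.

\paragraph{A proof based on conormal vectors.} We keep from \cite{am20} the idea of changing the flow on $W^u(x)$, but we find the new flow in a different way. Let $k\geq1$, and let $S\subset W^u(x)$ be a small sphere around $x$ which is transverse to the flow, as in Lemma \ref{local} below. The spheres $S_t:=\phi^t(S)$ sweep out $W^u(x)\setminus\{x\}$. In general the maps $\phi^t|_S$ do not converge uniformly for $t\to+\infty$, but we shall see that only the motion {\em along} the spheres is responsible for this. The planar saddle $(a,b)\mapsto(e^ta,e^{-t}b)$ shows what to expect: almost all points of the line $\{b=1\}$ escape sideways, while the line itself approaches $\{b=0\}$ with speed $e^{-t}$.

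\begin{mainthm}
\label{slow}
There are positive numbers $C,\lambda$ and a $C^1$ diffeomorphism
\[
G:\R\times\partial B^k\to W^u(x)\setminus\{x\}
\]
such that:
\begin{itemize}
\item[(i)] $G(t,\cdot)$ has image $S_t$ for every $t\in\R$, and $G(t,u)=\phi^t(G(0,u))$ for $t\leq0$;
\item[(ii)] $|\partial_tG(t,u)|\leq Ce^{-\lambda t}$ for every $(t,u)$.
\end{itemize}
\end{mainthm}

By (ii), the maps $G(t,\cdot)$ converge uniformly for $t\to+\infty$, and Theorem \ref{main} follows by reading $G$ as a system of polar coordinates.

To prove Theorem \ref{slow} we must bound the normal velocity of $S_t$. This is the value of a unit conormal vector of $S_t$ on the generator of $\phi$. Since the flow preserves the pairing between covectors and vectors, it suffices to show that it expands the conormal vectors of $S$ at a uniform exponential rate. Transversality implies at once that none of them, except zero, stays bounded in the future, and that no non-zero covector of $M$ stays bounded for all times. Compactness turns these two facts into the required estimate.

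The ingredients of this argument have a history of their own. The reading of transversality as the absence of bounded orbits in $T^*M$ comes from Ma\~n\'e's work \cite{man77a}. The passage from the absence of bounded orbits to exponential estimates is due to Sacker and Sell \cite{ss74}, Selgrade \cite{sel75} and Ma\~n\'e \cite{man77b}, and Proposition \ref{growth} is a variant of their argument, which we prove in full. Dang and Rivi\`ere \cite{dr19} study the cotangent lift of locally linearizable Morse-Smale gradient flows for the purposes of spectral theory. Obtaining a continuous limit map from a uniform bound on the length of trajectories is the method of {\L}ojasiewicz \cite{loj84}. What we have not found in the literature is the estimate on the normal velocity of $S_t$ and its use for constructing characteristic maps.

The proof applies directly to $C^1$ flows. It involves no normal forms, inclination lemma, spaces of broken orbits or structural stability. The foliations of \cite[Theorem 2]{am20}, which are of independent interest, are neither used nor recovered. Section \ref{elemsec} contains standard facts, with proofs for the sake of completeness. The argument itself is in Sections \ref{cotsec} to \ref{finalsec}.

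\tableofcontents

\section{Elementary properties of the unstable manifolds}
\label{elemsec}

The generator $X:=\partial_t\phi^t|_{t=0}$ is a continuous vector field, and the group law gives
\begin{equation}
\label{invX}
\partial_t\phi^t(p)=X(\phi^t(p))=d\phi^t(p)X(p).
\end{equation}
Thus $X$ vanishes only at the stationary points. These are isolated by hyperbolicity, so there are finitely many of them. The $\alpha$- and $\omega$-limit sets of an orbit are connected and invariant, and $f$ is constant on each of them, so each of them is a single stationary point. Hence every point of $M$ lies on exactly one unstable and one stable manifold.

We use the stable manifold theorem in the following form, see \cite[Chapter 5]{shu87}, applied to the $C^1$ diffeomorphism $\phi^1$: {\em every stationary point $x$ has a compact neighborhood $U$ such that
\[
W_{\mathrm{loc}}:=\{p\in M\mid\phi^{-j}(p)\in U\mbox{ for all integers }j\geq0\}
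\]
is an embedded $C^1$ disk centered at $x$, tangent to $E^u_x$ at $x$ and contained in $W^u(x)$.} The backward orbit of any point of $W^u(x)\setminus W_{\mathrm{loc}}$ meets the compact set $\phi^1(W_{\mathrm{loc}})\setminus\mathrm{int}(U)$, on which $f<f(x)$. So $f\leq f(x)-\delta$ on $W^u(x)\setminus W_{\mathrm{loc}}$ for some $\delta>0$, and $W^u(x)$ agrees with $W_{\mathrm{loc}}$ near $x$. By invariance, $W^u(x)$ is an embedded $C^1$ submanifold, as stated in the Introduction. Reversing time gives the same for $W^s(x)$.

\begin{lem}
\label{local}
Let $x$ be a stationary point of index $k$.
\begin{itemize}
\item[(i)] If $v$ is tangent to $W^u(x)$ at $p$, then $|d\phi^t(p)v|\to0$ for $t\to-\infty$. If $v$ is tangent to $W^s(x)$ at $p$, the same holds for $t\to+\infty$.
\item[(ii)] If $k\geq1$, there is a $C^1$ embedding $g:\partial B^k\to W^u(x)$ such that
\[
F:\R\times\partial B^k\to W^u(x)\setminus\{x\},\qquad F(t,u):=\phi^t(g(u)),
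\]
is a $C^1$ diffeomorphism and the sets $D_a:=\{x\}\cup F((-\infty,a]\times\partial B^k)$, $a\in\R$, form a basis of neighborhoods of $x$ in $W^u(x)$.
\end{itemize}
\end{lem}

\begin{proof}
By time reversal it is enough to consider $W^u(x)$, and we may assume $k\geq1$. We work in a $C^1$ chart of $W^u(x)$ centered at $x$. There $d\phi^t(0)=e^{tL}$, where all the eigenvalues of $L$ have positive real part. The Euclidean norm given by $\|v\|^2:=\int_0^\infty|e^{-tL}v|^2\,dt$ satisfies $\langle Lv,v\rangle\geq2\mu\|v\|^2$ for some $\mu>0$. In particular $\|e^{-L}\|\leq e^{-2\mu}$, so $\|d\phi^{-1}\|\leq e^{-\mu}$ near $0$. This proves (i) along integer times, and hence along all times, because $d\phi^s$ is uniformly bounded for $|s|\leq1$.

For $p$ close to $0$, integration of (\ref{invX}) yields
\[
\phi^1(p)-p=A(p)X(p),\qquad\mbox{where }A(p):=\int_0^1d\phi^t(p)\,dt.
\]
The map $A$ is continuous and $A(0)L=e^L-I$ is invertible. Since the left-hand side is $(e^L-I)p+o(\|p\|)$, we get $X(p)=Lp+o(\|p\|)$. Therefore $\langle X(p),p\rangle\geq\mu\|p\|^2$ on a small closed ball $D$ around $0$. It follows that $X$ is transverse to $\partial D$, that $\|\phi^t(p)\|\leq e^{\mu t}\|p\|$ for $p\in D$ and $t\leq0$, and that each non-constant orbit in $W^u(x)$ meets $\partial D$ exactly once. If $g$ is a diffeomorphism onto $\partial D$, then $F$ is a bijective local diffeomorphism and $D_a=\phi^a(D)$. This proves (ii).
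\end{proof}

The next fact goes back to Smale \cite{sma60}. It plays no role in the construction of $\varphi$, and serves only to show that cells are attached to cells of smaller dimension.

\begin{lem}
\label{frontier}
If $\overline{W^u(x)}$ meets $W^u(y)$ and $y\neq x$, then $\ind(y)<\ind(x)$.
\end{lem}

\begin{proof}
The set $K:=\overline{W^u(x)}$ is compact and invariant, so it contains each stationary point whose unstable manifold it meets. We show that for every stationary point $y\in K\setminus\{x\}$ there is a stationary point $z\in K$ of larger index. Then $x$ is the only stationary point of maximal index in $K$, and the lemma follows.

Let $V$ be a compact neighborhood of $y$ containing no other stationary point, and let $p_j\in W^u(x)\cap V$ tend to $y$. The backward orbit of $p_j$ leaves $V$, so there is $t_j\geq0$ such that $q_j:=\phi^{-t_j}(p_j)\in\partial V$ and $\phi^t(q_j)\in V$ for $0\leq t\leq t_j$. As $y$ is stationary, $t_j\to+\infty$. The forward orbit of a limit point $q\in K\cap\partial V$ of $(q_j)$ thus stays in $V$, and hence $q\in W^s(y)\setminus\{y\}$. Let $z\in K$ be the stationary point with $q\in W^u(z)$. By transversality, $T_qW^u(z)\cap T_qW^s(y)$ has dimension $\ind(z)-\ind(y)$. This space contains $X(q)\neq0$, so $\ind(z)>\ind(y)$.
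\end{proof}

\section{The flow on the cotangent bundle}
\label{cotsec}

In this section and in the next one, $x$ is a stationary point of index $k\geq1$. With the notation of Lemma \ref{local}, we set $S:=g(\partial B^k)$ and $S_t:=\phi^t(S)$. Our aim here is to bound the normal velocity of $S_t$.

The flow $\phi$ lifts to a continuous and fiberwise linear flow $\Phi$ on $T^*M$, defined by
\begin{equation}
\label{pairing}
(\Phi^t\xi)\bigl(d\phi^t(p)v\bigr)=\xi(v)\qquad\forall\xi\in T_p^*M,\;\forall v\in T_pM.
\end{equation}
The {\em conormal bundle}
\[
N^*S:=\{\xi\in T^*_pM\mid p\in S,\;\xi=0\mbox{ on }T_pS\}
\]
is closed in $T^*M$, because $S$ is a compact $C^1$ submanifold. The map $\Phi^t$ sends it onto the conormal bundle $N^*S_t$ of $S_t$.

\begin{lem}
\label{unbounded}
Let $\xi\in T_p^*M$ be such that $|\Phi^t\xi|$ is bounded for $t\geq0$. Then $\xi=0$ in each of the following cases:
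\begin{itemize}
\item[(i)] $|\Phi^t\xi|$ is bounded also for $t\leq0$;
\item[(ii)] $\xi\in N^*S$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p\in W^u(z)\cap W^s(y)$. By letting $t\to+\infty$ in (\ref{pairing}) and using Lemma \ref{local} (i), we see that $\xi$ vanishes on $T_pW^s(y)$. In case (i), letting $t\to-\infty$ shows that $\xi$ vanishes on $T_pW^u(z)$. In case (ii) the same is true, because then $z=x$,
\[
T_pW^u(x)=T_pS\oplus\R X(p),
\]
and $X(p)\in T_pW^s(y)$. Since $T_pM=T_pW^u(z)+T_pW^s(y)$ by the Smale condition, $\xi=0$.
\end{proof}

\begin{prop}
\label{growth}
There are positive numbers $c,\lambda$ such that
\[
|\Phi^t\xi|\geq c\,e^{\lambda t}|\xi|\qquad\forall\xi\in N^*S,\;\forall t\geq0.
\]
\end{prop}

\begin{proof}
Set $m_\xi(t):=\max_{0\leq s\leq t}|\Phi^s\xi|$. We claim that for some $T>0$
\begin{equation}
\label{doubling}
m_\xi(t+T)\geq2\,m_\xi(t)\qquad\forall\xi\in N^*S,\;\forall t\geq0.
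\end{equation}
Otherwise, for each integer $j\geq1$ there are $\xi_j\in N^*S$ and $t_j\geq0$ with $m_{\xi_j}(t_j+j)<2m_{\xi_j}(t_j)$. Then $\xi_j\neq0$, and we rescale it so that $m_{\xi_j}(t_j)=1$. Choose $s_j\in[0,t_j]$ at which this maximum is attained. The covector $\eta_j:=\Phi^{s_j}\xi_j$ satisfies
\[
|\eta_j|=1,\qquad|\Phi^t\eta_j|\leq2\quad\forall t\in[-s_j,j].
\]
Along a subsequence, $\eta_j\to\eta$ with $|\eta|=1$, and $s_j\to\sigma\in[0,+\infty]$. By the continuity of $\Phi$, we have $|\Phi^t\eta|\leq2$ for every $t>-\sigma$. If $\sigma=+\infty$, this contradicts Lemma \ref{unbounded} (i). If $\sigma$ is finite, then $\Phi^{-\sigma}\eta=\lim\xi_j$ is a non-zero element of $N^*S$ with bounded forward orbit, which contradicts Lemma \ref{unbounded} (ii). The claim is proved.

Now fix a non-zero $\xi\in N^*S$ and $t\geq0$. Iterating (\ref{doubling}) gives $m_\xi(t)\geq2^{t/T-1}|\xi|$. Moreover, the maximum $m_\xi(t)$ is attained at some $s\geq t-T$. This is clear if $t\leq T$, and otherwise it holds because $m_\xi(t)>m_\xi(t-T)$ by (\ref{doubling}). If $b$ is an upper bound for the norm of $d\phi^r$ on $M$ for $0\leq r\leq T$, the identity $\Phi^s\xi=(\Phi^t\xi)\circ d\phi^{t-s}$ gives
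\[
2^{t/T-1}|\xi|\leq m_\xi(t)=|\Phi^s\xi|\leq b\,|\Phi^t\xi|.
\]
So we can take $c=1/(2b)$ and $\lambda=(\log2)/T$.
\end{proof}

\begin{cor}
\label{normal}
For $t\geq0$ and $q\in S_t$, the component $X^\perp(q)$ of $X(q)$ orthogonal to $T_qS_t$ satisfies
\[
|X^\perp(q)|\leq C_0e^{-\lambda t},\qquad\mbox{where }C_0:=c^{-1}\max_M|X|.
\]
\end{cor}

\begin{proof}
The scalar product with $X^\perp(q)$ is an element of $N^*S_t$, so it equals $\Phi^t\xi$ for some $\xi\in N^*S$ based at $p:=\phi^{-t}(q)$. By Proposition \ref{growth}, $|\xi|\leq c^{-1}e^{-\lambda t}|X^\perp(q)|$. By (\ref{invX}) and (\ref{pairing}),
\[
|X^\perp(q)|^2=(\Phi^t\xi)(X(q))=\xi(X(p))\leq C_0e^{-\lambda t}|X^\perp(q)|.\qedhere
\]
\end{proof}

\section{The reparametrization of the unstable spheres}
\label{repsec}

We now compensate the tangential part of the velocity by an isotopy of $\partial B^k$.

\begin{proof}[Proof of Theorem \ref{slow}]
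Fix a number $C$ larger than both $C_0$ and $e^\lambda\max_M|X|$. For $(t,u)\in\R\times\partial B^k$, consider the convex set
\[
Q(t,u):=\bigl\{w\in T_u\partial B^k\;\big|\;|\partial_tF(t,u)+\partial_uF(t,u)w|<Ce^{-\lambda t}\bigr\}.
\]
If $q=F(t,u)$, then $\partial_tF(t,u)=X(q)$ and the image of $\partial_uF(t,u)$ is $T_qS_t$. Hence $Q(t,u)$ is non-empty for $t\geq0$, by Corollary \ref{normal}, and contains $0$ for $t\leq1$, by the choice of $C$.

Given $(t_0,u_0)$ with $t_0\geq1$, choose a smooth vector field $Y$ on $\partial B^k$ with $Y(u_0)\in Q(t_0,u_0)$. Since $dF$ is continuous, $Y(u)\in Q(t,u)$ for all $(t,u)$ in an open neighborhood of $(t_0,u_0)$, which we take inside $\{t>0\}$. On the open set $\{t<1\}$ we use the zero vector field. We patch these fields by a smooth partition of unity on $\R\times\partial B^k$. By convexity, the result is a smooth time-dependent vector field $Z_t$ on $\partial B^k$ such that
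\[
Z_t(u)\in Q(t,u)\quad\forall(t,u)\in\R\times\partial B^k,\qquad Z_t=0\quad\forall t\leq0.
\]
As $\partial B^k$ is compact, $Z_t$ generates a smooth family of diffeomorphisms $\theta_t$ of $\partial B^k$, defined for all $t\in\R$, with $\partial_t\theta_t=Z_t\circ\theta_t$ and $\theta_t=\mathrm{id}$ for $t\leq0$. Then
\[
G(t,u):=F(t,\theta_t(u))
\]
is a $C^1$ diffeomorphism onto $W^u(x)\setminus\{x\}$ which satisfies (i). Its derivative $\partial_tG(t,u)$ is the value of $\partial_tF+(\partial_uF)Z_t$ at $(t,\theta_t(u))$, so (ii) holds by the definition of $Q$.
\end{proof}

\begin{rem}
If $\phi$ is smooth, one can simply follow the orthogonal trajectories of the spheres $S_t$ in $W^u(x)$ for $t\geq0$, since their velocity is $X^\perp$. For a $C^1$ flow the field $X^\perp$ is only continuous, which is why we replaced it by an approximation that can be integrated uniquely.
\end{rem}

\section{Proof of the main theorem}
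\label{finalsec}

Let $x$ have index $k\geq1$. By Theorem \ref{slow} (ii),
\[
\dist\bigl(G(t,u),G(t',u)\bigr)\leq\frac{C}{\lambda}\,e^{-\lambda t}\qquad\forall t\leq t',\;\forall u\in\partial B^k.
\]
Therefore $G(t,\cdot)$ converges uniformly for $t\to+\infty$ to a continuous map
\[
G_\infty:\partial B^k\to\overline{W^u(x)}.
\]
By Theorem \ref{slow} (i), the neighborhoods $D_a$ of Lemma \ref{local} can be written as
\begin{equation}
\label{disks}
D_a=\{x\}\cup G\bigl((-\infty,a]\times\partial B^k\bigr).
\end{equation}
Their relative interiors cover $W^u(x)$, and $G(t,u)\notin D_a$ for $t>a$. Hence $G_\infty$ takes its values in $\overline{W^u(x)}\setminus W^u(x)$.

\begin{proof}[Proof of Theorem \ref{main}]
If $k=0$, then $W^u(x)=\{x\}$ and there is nothing to construct. If $k\geq1$, set $\chi(r):=\log(r/(1-r))$ and define, for $u\in\partial B^k$,
\[
\varphi(ru):=\left\{\begin{array}{ll}x&\mbox{if }r=0,\\ G(\chi(r),u)&\mbox{if }0<r<1,\\ G_\infty(u)&\mbox{if }r=1.\end{array}\right.
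\]
This map restricts to a $C^1$ diffeomorphism from $B^k\setminus\{0\}$ onto $W^u(x)\setminus\{x\}$. By (\ref{disks}), it sends the closed ball of radius $r\in(0,1)$ onto $D_{\chi(r)}$, and these sets form a basis of neighborhoods of $x$. So $\varphi$ maps $B^k$ homeomorphically onto $W^u(x)$. It is continuous at the points of $\partial B^k$ because $G(t,\cdot)\to G_\infty$ uniformly.

The unstable manifolds thus form a finite partition of the Hausdorff space $M$ into open cells, each with a characteristic map. By Lemma \ref{frontier}, the set $\varphi(\partial B^k)\subset\overline{W^u(x)}\setminus W^u(x)$ is covered by cells of dimension less than $k$. Closure finiteness and the weak topology axiom are automatic for finitely many cells, so this partition is a $CW$-decomposition.
\end{proof}

In \cite{am20}, Theorem \ref{main} is derived from the existence of a flow on $W^u(x)$ with a continuous end point map, which is constructed there for smooth $\phi$, see \cite[Theorem 7.1]{am20}. We obtain this statement as well, for $\phi$ of class $C^1$.

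\begin{cor}
For every stationary point $x$ there is a continuous flow $\psi$ on $W^u(x)$ such that:
\begin{itemize}
\item[(i)] $\psi$ has no stationary point besides $x$, and $\psi^t=\phi^t$ for all $t\leq0$ on a fixed neighborhood of $x$;
\item[(ii)] all the orbits of $\psi$ tend to $x$ for $t\to-\infty$;
\item[(iii)] for $p\neq x$ the limit $\omega(p):=\lim_{t\to+\infty}\psi^t(p)$ exists and lies in $\overline{W^u(x)}\setminus W^u(x)$;
\item[(iv)] $\omega$ is continuous on $W^u(x)\setminus\{x\}$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume $\ind(x)\geq1$. Set $\psi^s(x):=x$ and $\psi^s(G(t,u)):=G(t+s,u)$. By (\ref{disks}) we have $\psi^s(D_a)=D_{a+s}$, which gives both the continuity of $\psi$ along $\R\times\{x\}$ and (ii). Statement (i) holds with the neighborhood $D_0$, by Theorem \ref{slow} (i). Statements (iii) and (iv) follow from $\omega(G(t,u))=G_\infty(u)$.
\end{proof}

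\begin{rem}
In the construction of $\varphi$, the Smale condition enters only through Lemma \ref{unbounded}. It cannot be dropped: \cite[Appendix A]{am20} describes a Morse gradient flow with an unstable manifold for which no map $\varphi$ as in Theorem \ref{main} exists.
\end{rem}

\begin{thebibliography}{Man77b}

\bibitem[AM20]{am20}
A.~Abbondandolo and P.~Majer, \emph{Stable foliations and CW-structure induced by a Morse-Smale gradient-like flow}, arXiv:2003.07134, 2020.

\bibitem[AZ08]{az08}
A.~Aizenbud and F.~Zapolsky, \emph{Functoriality in Morse theory on closed manifolds}, arXiv:0805.2131, 2008.

\bibitem[AD14]{ad14}
M.~Audin and M.~Damian, \emph{Morse theory and Floer homology}, Universitext, Springer, 2014.

\bibitem[BC07]{bc07}
J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. \textbf{166} (2007), 657--722.

\bibitem[DR19]{dr19}
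N.~V.~Dang and G.~Rivi\`ere, \emph{Spectral analysis of Morse-Smale gradient flows}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), arXiv:1605.05516.

\bibitem[Kal75]{kal75}
G.~Kalmbach, \emph{On some results in Morse theory}, Canad. J. Math. \textbf{27} (1975), 88--105.

\bibitem[Kin16]{kin16}
H.~C.~King, \emph{Morse cells}, arXiv:1610.07509, 2016.

\bibitem[Lau92]{lau92}
F.~Laudenbach, \emph{On the Thom-Smale complex}, appendix to J.-M.~Bismut and W.~Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque \textbf{205} (1992).

\bibitem[Lau23]{lau23}
F.~Laudenbach, \emph{Conic singularities and immediate transversality}, arXiv:2309.06790, 2023.

\bibitem[{\L}oj84]{loj84}
S.~{\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Universit\`a di Bologna, 1984, 115--117.

\bibitem[Man77a]{man77a}
R.~Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, Geometry and Topology, Lecture Notes in Math. \textbf{597}, Springer, 1977, 389--394.

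\bibitem[Man77b]{man77b}
R.~Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. \textbf{229} (1977), 351--370.

\bibitem[PS70]{ps70}
J.~Palis and S.~Smale, \emph{Structural stability theorems}, Global Analysis, Proc. Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970, 223--231.

\bibitem[Qin10]{qin10}
L.~Qin, \emph{On moduli spaces and CW structures arising from Morse theory on Hilbert manifolds}, J. Topol. Anal. \textbf{2} (2010), 469--526.

\bibitem[Qin11]{qin11}
L.~Qin, \emph{An application of topological equivalence to Morse theory}, arXiv:1102.2838, 2011.

\bibitem[SS74]{ss74}
R.~J.~Sacker and G.~R.~Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems. I}, J. Differential Equations \textbf{15} (1974), 429--458.

\bibitem[Sel75]{sel75}
J.~F.~Selgrade, \emph{Isolated invariant sets for flows on vector bundles}, Trans. Amer. Math. Soc. \textbf{203} (1975), 359--390.

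\bibitem[Shu87]{shu87}
M.~Shub, \emph{Global stability of dynamical systems}, Springer, 1987.

\bibitem[Sma60]{sma60}
S.~Smale, \emph{Morse inequalities for a dynamical system}, Bull. Amer. Math. Soc. \textbf{66} (1960), 43--49.

\bibitem[Sma61]{sma61}
S.~Smale, \emph{On gradient dynamical systems}, Ann. of Math. \textbf{74} (1961), 199--206.

\bibitem[Tho49]{tho49}
R.~Thom, \emph{Sur une partition en cellules associ\'ee \`a une fonction sur une vari\'et\'e}, C. R. Acad. Sci. Paris \textbf{228} (1949), 973--975.

\end{thebibliography}

\end{document}
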